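\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bm}{\mathbf m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
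\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\diag}{diag}

\title[K3 surfaces of Picard number one]{Rational points in families of degree $2$ K3 surfaces of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a ternary cubic form which defines an elliptic curve of large rank over $\Q$. We consider the K3 surfaces
$$w^2=G(x_1^2\bm_1+x_2^2\bm_2+x_3^2\bm_3),\qquad \bm_i\in\Z^3.$$
Almost all of them have Picard number one over $\Q$, so have neither a genus one fibration nor a Kummer structure over $\Q$. We prove that a positive proportion have infinitely many rational points. Among their twists in suitable congruence classes, the proportion is arbitrarily close to $1$. These results rely on the recently announced finiteness of $\Sha$ for elliptic curves of $2^\infty$-Selmer corank at most one.
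\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are interested in how often a K3 surface over $\Q$ has a rational point, as the surface varies in a family.

Skorobogatov \cite{Sko} has conjectured that the Brauer--Manin obstruction explains every failure of the Hasse principle on a K3 surface. Gvirtz, Loughran and Nakahara \cite{GLN} proved that this obstruction is very rare for the surfaces $w^2=A_1x_1^6+A_2x_2^6+A_3x_3^6$. They observed that the conjecture therefore predicts rational points on a positive proportion of them.

The difficulty with such a prediction is that the typical surface has Picard number one over $\Q$. The known results on the Hasse principle need a pencil of genus one curves \cite{CSS,SD} or a Kummer structure \cite{SSD,HS} over the ground field, and either forces the Picard number to be at least two. This remains true of the recent work of Colliot-Th\'el\`ene and Skorobogatov \cite{CTS}. In Picard number one, there are constructions of surfaces which contain a prescribed elliptic curve of positive rank \cite{vL,MM}.

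In this paper we prove predictions of the above kind for a different family of even sextics. Fix a cubic form $G\in\Z[y_1,y_2,y_3]$ such that the curve $C:G=0$ is smooth and has a rational point, and let $r$ be the rank of $C(\Q)$. For an integer matrix $M$ with columns $\bm_1,\bm_2,\bm_3$, put
\begin{equation}\label{eqn:X}
X_M:\quad w^2=G(x_1^2\bm_1+x_2^2\bm_2+x_3^2\bm_3)\quad\subset\PP(3,1,1,1).
\end{equation}
We order these by $|M|$, the largest absolute value of an entry. The generic member has no rational point, since $X_M(\R)=\emptyset$ when the $\bm_i$ are all close to a vector at which $G$ is negative.

\subsection{The Picard number}
We first record that the family lies outside the scope of the results just mentioned.

\begin{theorem}\label{thm:Pic}
For all but $o(T^9)$ matrices with $|M|\le T$, the surface $X_M$ is a K3 surface with $\Pic X_M\cong\Z$.
\end{theorem}

This concerns the Picard group over $\Q$. Over $\bar\Q$ these surfaces have large Picard number, as do the diagonal ones.

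\subsection{Rational points}
We need one input on Tate--Shafarevich groups.

\begin{hypothesis}\label{hyp}
If $E$ is an elliptic curve over $\Q$ with $E(\Q)[2]\cong(\Z/2\Z)^2$ and $\dim_{\F_2}\Sel_2E\le3$, then $\Sha(E)[2^\infty]$ is finite.
\end{hypothesis}

This is a special case of a theorem announced by OpenAI \cite{OA}; see also \cite[Thm.~1.2]{CTS}. That work is still a preprint, so we display the dependence in our statements. It is used only in Lemma \ref{lem:points}.

\begin{theorem}\label{thm:positive}
Assume Hypothesis \ref{hyp}. If $r\ge13$, then as $T\to\infty$ we have
$$\#\left\{M: |M|\le T,\ \Pic X_M\cong\Z,\ X_M(\Q)\textup{ is infinite}\right\}\gg T^9.$$
\end{theorem}

There are infinitely many elliptic curves of rank at least $13$ \cite{Nag}.

The rational points come from the tangent lines to $C$. The tangent at $P\in C(\Q)$ pulls back to a curve $Y_P$ of genus one on $X_M$. These curves cover the surface but are not the fibres of a fibration. They are parametrised by an elliptic curve, so only about $(\log T)^{r/2}$ of them have manageable height. Each is everywhere locally soluble with probability a negative power of $\log T$, and the hypothesis on $r$ makes the first power beat the second.

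\subsection{Proportions close to one}
A positive proportion of soluble members can be arranged in other families, by building in a single generic curve of genus one and quoting Bhargava \cite{Bha}. Skorobogatov's conjecture predicts much more, namely that rational points become almost certain once local obstructions are removed. Our main theorem exhibits this behaviour. For $\ba\in\N^3$ let
$$X_{\ba,M}:=X_{M\diag(\ba)}:\quad w^2=G(a_1x_1^2\bm_1+a_2x_2^2\bm_2+a_3x_3^2\bm_3).$$
These are twists of $X_M$ by the sign changes of the $x_i$.

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp}. Let $0<\theta\le1$ and $0<c<r/2-6-12\theta\log2$. For every $\varepsilon>0$ there exist $N\in\N$, a matrix $M_0$ and a non-empty open box $\mathfrak B\subset[-1,1]^9$ such that the following holds for all large $T$. Among the pairs $(\ba,M)$ with
\begin{equation}\label{eqn:family}
1\le a_i\le\exp((\log T)^\theta),\quad a_i\equiv1\bmod N,\quad M\in T\mathfrak B,\quad M\equiv M_0\bmod N,
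\end{equation}
a proportion at least $1-\varepsilon$ give a K3 surface $X_{\ba,M}$ which has $\Pic X_{\ba,M}\cong\Z$ and contains at least $(\log T)^c$ curves of genus one with infinitely many rational points.
\end{theorem}

For $r\ge13$ this applies to all small $\theta$. For $r\ge29$ we may take $\theta=1$, so that all twelve parameters are bounded by $T$; a curve of rank at least $29$ was found by Elkies and Klagsbrun \cite{EK}. We know of no earlier family of K3 surfaces of Picard number one, without a generic point, in which the Hasse principle has been shown to hold non-vacuously with probability close to $1$.

We do not prove the Hasse principle for $100\%$ of the family \eqref{eqn:X}, as local points of the surface need not lie on the curves $Y_P$. Nor do we treat the diagonal family of \cite{GLN}, where the relevant cubic curve varies and usually has no rational point.

\subsection{Methods}
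Genus one curves obtained from tangent lines have been used to prove potential density, by Bogomolov--Tschinkel \cite{BT} and, in the absence of a fibration, by Cheltsov--Tschinkel \cite{CT}. The plan of finding a locally soluble curve whose Jacobian has minimal Selmer group is Swinnerton-Dyer's, and our curves have the same shape as those in \cite{SD}. We avoid Schinzel's hypothesis by averaging over the family, in the spirit of Skorobogatov--Sofos \cite{SS}.

We describe Selmer groups by matrices of Legendre symbols as in \cite{HB,Kan}, and lower their rank one step at a time as in Mazur--Rubin \cite{MR}. Grouping integers by the sizes of their prime factors follows Smith \cite{Smi}. The new point in the descent is that half of the relevant symbols have no effect on local solubility, and that these alone suffice to make the Selmer group minimal.

\subsection{Structure of the paper}
Part 1 is algebraic. We construct the curves $Y_P$ and carry out the descent, with Proposition \ref{prop:descent} as the outcome. Part 2 is analytic. We show that many $Y_P$ are soluble at all small primes, and that the Legendre symbols between large primes are equidistributed. In Part 3 we deduce the theorems above.

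\subsection{Notation and conventions}
The letters $q,\ell$ denote primes, and $(i,j,k)$ is always a cyclic permutation of $(1,2,3)$. We choose an origin in $C(\Q)$. A prime $q>3$ is \emph{good} if $G$ defines a smooth cubic modulo $q$. The genus of a curve is that of its normalisation. Hilbert symbols $(\cdot,\cdot)_v$ take values in $\F_2$. We write $L=\log\log T$, and $\omega(n)$ is the number of primes dividing $n$. Implied constants may depend on $G$, and $o(1)$ refers to $T\to\infty$ with all other parameters fixed.

\part{Curves of genus one}

\section{Geometric preliminaries}

\subsection{Intersections of two diagonal quadrics}
Let $\alpha,\beta\in\Z^3$ and $\ba\in\N^3$. We consider the curve
\begin{equation}\label{eqn:Y}
Y:\quad\sum_{i=1}^3a_i\alpha_ix_i^2=0,\qquad x_0^2=\sum_{i=1}^3a_i\beta_ix_i^2\quad\subset\PP^3.
\end{equation}
Put $\gamma_i=\alpha_j\beta_k-\alpha_k\beta_j$, so that $\gamma=\alpha\times\beta$. We call the six numbers $\alpha_i,\gamma_i$ the \emph{minors}, and set
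$$A=a_1a_2a_3,\qquad n_i=\alpha_i\gamma_i,\qquad\Delta=n_1n_2n_3.$$
Note that $n_1+n_2+n_3=0$. Assume that $\Delta\ne0$, so that $Y$ is smooth of genus one. The second equation may be replaced by any one of the conics
\begin{equation}\label{eqn:conic}
\alpha_ix_0^2=a_j\gamma_kx_j^2-a_k\gamma_jx_k^2.
\end{equation}
The Jacobian of $Y$ is given by the determinant of the pencil of quadrics \cite{AKM}. It is thus $y^2=A\prod_i(\alpha_it-\beta_i)$, which we rewrite as
$$E:\quad y^2=(x-e_1)(x-e_2)(x-e_3),\qquad e_j-e_i=An_k.$$

\begin{lemma}\label{lem:local}
Let $q$ be an odd prime with $q^2\nmid A\Delta$. Then $Y(\Q_q)\ne\emptyset$ in each of the following cases.
\begin{enumerate}
\item $q\nmid A\Delta$.
\item $q\mid a_i$, and both $a_k\alpha_j\gamma_i$ and $-a_j\alpha_k\gamma_i$ are squares modulo $q$.
\item $q\mid\alpha_i$, and $-a_ja_k\alpha_j\alpha_k$ is a square modulo $q$.
\item $q\mid\gamma_i$, and $-a_i\alpha_j\gamma_k$ is a square modulo $q$.
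\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) the reduction is smooth of genus one. Otherwise we take the second equation to be $\alpha_jx_0^2=a_k\gamma_ix_k^2-a_i\gamma_kx_i^2$. In case (2) there is a solution with $x_i=0$ and $x_k=1$. In case (3), modulo $q$ the second equation is a smooth conic, which has a point with $x_k\ne0$. The first equation then has a solution $x_j\neq0$. In case (4) the first equation is a smooth conic, which has a point with $x_i\ne0$. The second then has a solution $x_0\ne0$. In both cases we obtain a smooth $\F_q$-point, which lifts by Hensel's lemma.
\end{proof}

\begin{lemma}\label{lem:points}
Assume Hypothesis \ref{hyp}. Suppose that $Y$ is everywhere locally soluble, that $\dim\Sel_2E\le3$, and that each $a_i$ has a prime factor $q>7$ with $q^2\nmid A\Delta$. Then $Y(\Q)$ is infinite.
\end{lemma}

\begin{proof}
We have $\dim\Sha(E)[2]\le1$. This dimension is even, by the hypothesis and the Cassels--Tate pairing, so $\Sha(E)[2]=0$. The class of $Y$ in $\Sha(E)$ is killed by $4$, hence $Y\cong E$.

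No coordinate of a rational point vanishes. Indeed $x_i=0$ would make $-a_ja_k\alpha_j\alpha_k$ a square, and $x_0=0$ would make $a_1a_2\gamma_1\gamma_2$ a square. Changing signs therefore gives at least $8$ rational points. However $E$ has additive reduction at a prime $q>7$. Its rational torsion has order prime to $q$ by Mazur's theorem, so injects into a component group of order at most $4$.
\end{proof}

\subsection{Tangent lines}\label{sec:tangent}
Let $P\in C(\Q)$, of height $H(P)$, and let $t_P$ be a primitive integral linear form defining the tangent line at $P$. On the lattice $\ker t_P\subset\Z^3$ we have
$$G=\kappa_P\lambda_P^2\mu_P,$$
where $\kappa_P\in\N$ and $\lambda_P,\mu_P$ are primitive linear forms. We extend these forms to $\Z^3$. The map $(t_P,\mu_P):\Z^3\to\Z^2$ is surjective. Its kernel is spanned by the primitive vector $P^*=t_P\times\mu_P$, which represents the third point of $C$ on the tangent.

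\begin{lemma}\label{lem:tangent}\hfill
\begin{enumerate}
\item The integers $\kappa_P$ are bounded, and have no good prime factor.
\item We have $|t_P|\asymp H(P)^2$ and $|P^*|\asymp H(P)^4$. We can, and do, choose the extension of $\mu_P$ so that $|\mu_P|\ll H(P)^2$.
\item Let $q$ be good. Then $P^*$ and $P'^*$ are proportional modulo $q$ if and only if $2(P-P')$ reduces to zero. If they are not, then neither are $t_P$ and $t_{P'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A smooth cubic contains no line. Over $\F_q$ this shows that good primes do not divide $\kappa_P$. Over $\Q_q$ it shows, by compactness, that $v_q(\kappa_P)$ is bounded for the other primes. The morphisms $P\mapsto t_P$ and $P\mapsto P^*$ pull $\mathcal O(1)$ back to $\mathcal O_C(2)$ and $\mathcal O_C(4)$, which gives the first two estimates in (2). Reducing $\mu_P$ modulo $t_P$ gives $|\mu_P|\ll|t_P|+|P^*|/|t_P|$. Part (3) follows from the group law, since the tangent line determines $P^*$.
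\end{proof}

We define $Y_P=Y_{P,\ba,M}$ to be the curve \eqref{eqn:Y} with
$$\alpha_i=t_P(\bm_i),\qquad\beta_i=\kappa_P\mu_P(\bm_i),\qquad\text{so that}\quad\gamma_i=\kappa_P\det(P^*,\bm_j,\bm_k).$$
We write $\Delta_P$ for the product of its minors, which does not depend on $\ba$. At a point of $Y_P$, the vector $\mathbf y=\sum a_ix_i^2\bm_i$ satisfies $t_P(\mathbf y)=0$, so $G(\mathbf y)=(\lambda_P(\mathbf y)x_0)^2$. Setting $w=\lambda_P(\mathbf y)x_0$ thus gives a morphism
$$Y_P\to X_{\ba,M}.$$
If $\Delta_P\det M\ne0$ then it is birational onto its image. This image lies over the conic $t_P(\mathbf y)=0$, so different points $P$ give different curves.

\section{Descent}

\subsection{Set-up}
Fix $\alpha,\beta$ with $\Delta\ne0$, a finite set of places $S\supset\{2,\infty\}$, and positive integers $s_1,s_2,s_3$ composed of primes in $S$. Let $\cL$ be the set of primes outside $S$ which divide $\Delta$. We assume that each $\ell\in\cL$ divides $\Delta$ exactly once, and that each of the six minors is divisible by some $\ell\in\cL$.

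Let $Q=Q_1\sqcup Q_2\sqcup Q_3$ be a finite index set with each $Q_i$ non-empty. To a tuple $\mathbf q=(q_\nu)_{\nu\in Q}$ of distinct primes outside $S\cup\cL$ we attach the curves $Y$ and $E$ with
$$a_i=s_i\prod_{\nu\in Q_i}q_\nu.$$
We also attach the vector $\varphi(\mathbf q)\in\F_2^{Q\times\cL}$ given by $(-1)^{\varphi_{\nu,\ell}}=\leg{q_\nu}{\ell}$.

\begin{proposition}\label{prop:descent}
Let $\cC$ be a set of such tuples with the following properties.
\begin{enumerate}
\item[(a)] The classes of the $q_\nu$ in $\Q_v^\times/\Q_v^{\times2}$ for $v\in S$, and the symbols $\leg{q_\nu}{q_{\nu'}}$, are constant on $\cC$.
\item[(b)] The map $\varphi:\cC\to\F_2^{Q\times\cL}$ is surjective.
\item[(c)] $Y(\Q_v)\ne\emptyset$ for all $v\in S$.
\item[(d)] Every $S$-unit which is not a square is a non-residue modulo some $q_\nu$.
\end{enumerate}
Then there is a subset $\Phi\subset\F_2^{Q\times\cL}$ of density at least $2^{-4|Q|-2|\cL|}$ such that, whenever $\mathbf q\in\cC$ and $\varphi(\mathbf q)\in\Phi$, the curve $Y$ is everywhere locally soluble and $\dim\Sel_2E\le3$.
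\end{proposition}

The proof takes up the rest of this section. For $\nu\in Q_i$, we call the coordinate $\varphi_{\nu,\ell}$ \emph{bound} if $\ell\mid\alpha_j\alpha_k\gamma_i$, and \emph{free} if $\ell\mid\alpha_i\gamma_j\gamma_k$.

\subsection{Local points}

\begin{lemma}\label{lem:ELS}
There is a consistent system of at most $2|Q|+|\cL|$ affine linear equations in the bound coordinates which implies that $Y$ is everywhere locally soluble.
\end{lemma}

\begin{proof}
Choose $\ell_i\in\cL$ dividing $\alpha_i$, for $i=1,2,3$. We impose the conditions of Lemma \ref{lem:local} at all the $q_\nu$ and at all $\ell\in\cL\setminus\{\ell_1,\ell_2,\ell_3\}$. By (a) and quadratic reciprocity, these are affine linear equations in the bound coordinates.

The equations at the primes $\ell$ involve disjoint non-empty sets of coordinates, so we can solve them first. They do not involve any $\varphi_{\nu,\ell_i}$. For $\nu\in Q_i$, we can then solve the two equations at $q_\nu$ by adjusting $\varphi_{\nu,\ell_j}$ and $\varphi_{\nu,\ell_k}$. Thus the system is consistent.

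Suppose that it holds. Then $Y$ has points at all places other than $\ell_1,\ell_2,\ell_3$, and hence so does the conic \eqref{eqn:conic}. This conic has good reduction at $\ell_j$ and $\ell_k$. By Hilbert reciprocity it is soluble at $\ell_i$, so $a_ja_k\gamma_j\gamma_k$ is a square modulo $\ell_i$. As $\alpha_j\gamma_j\equiv-\alpha_k\gamma_k\bmod\ell_i$, this is the condition in Lemma \ref{lem:local}(3).
\end{proof}

\subsection{The Selmer group}
We identify $\HH^1(\Q,E[2])$ with the group of triples $b=(b_1,b_2,b_3)$ of square classes with trivial product, so that the Kummer map is $(x,y)\mapsto(x-e_m)_m$. The local Tate pairing is
$$\langle b,b'\rangle_v=\sum_{m=1}^3(b_m,b'_m)_v.$$
The image $W_v$ of $E(\Q_v)$ is its own orthogonal complement, and has order $4$ at odd primes. The image $\tau_i$ of $(e_i,0)$ has entries $-n_jn_k$, $-An_k$, $An_j$ in the positions $i,j,k$. In what follows valuations are taken modulo $2$.

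At $q_\nu$, the entries of $\tau_i$ have valuation $0$ in position $i$ and $1$ elsewhere. Hence
\begin{equation}\label{eqn:Wq}
W_{q_\nu}=\{1,\tau_1,\tau_2,\tau_3\},
\end{equation}
and these elements are distinguished by their valuations.

Let $\ell\in\cL$ divide $n_i$. Then $e_j\equiv e_k\not\equiv e_i\bmod\ell$, so $v_\ell(b_i)=0$ for $b\in W_\ell$. For any $b$ with $v_\ell(b_i)=0$ we put $x_\ell(b)=v_\ell(b_j)=v_\ell(b_k)$. Such $b$ form the orthogonal complement of the class $\xi$ with entries $1,u,u$ in the positions $i,j,k$, where $u$ is a non-square unit. Thus $\xi\in W_\ell$. Since $x_\ell(\tau_j)=1$, we obtain
\begin{equation}\label{eqn:Wl}
W_\ell=\langle\xi,\tau_j\rangle.
\end{equation}

Let $\cU$ be the group of classes $b$ which are unramified outside $S\cup\cL\cup\{q_\nu\}$, lie in $W_v$ for $v\in S$, and satisfy $v_\ell(b_i)=0$ whenever $\ell\in\cL$ divides $n_i$. We record an element of $\cU$ by the signs and prime exponents of its entries. By (a), the resulting vector space is the same for all $\mathbf q\in\cC$. Define a linear map $\Psi$ on $\cU$ with coordinates
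$$\Psi_{\nu,m}(b)=\langle b,\tau_m\rangle_{q_\nu}\quad(\nu\in Q,\ 1\le m\le3),\qquad\Psi_\ell(b)=\langle b,\tau_j\rangle_\ell\quad(\ell\in\cL,\ \ell\mid n_i).$$
By \eqref{eqn:Wq} and \eqref{eqn:Wl} we have $\Sel_2E=\ker\Psi$. As $\sum_m\Psi_{\nu,m}=0$, the rank of $\Psi$ is at most $2|Q|+|\cL|$. By (a) and the formula for the tame symbol, the entries of $\Psi$ are affine linear functions of $\varphi(\mathbf q)$. We may thus write $\Sel(\varphi)\subset\cU$ for the Selmer group, and by (b) this is defined for every $\varphi$.

For $\nu\in Q$ and $\ell\in\cL$ dividing $n_i$, define a linear form on $\cU$ by
$$f_{\nu,\ell}(b)=v_{q_\nu}(b_i)+x_\ell(b).$$

\begin{lemma}\label{lem:flip}
Let $\varphi'$ differ from $\varphi$ only in the coordinate $(\nu,\ell)$. If $f=f_{\nu,\ell}$ does not vanish on $\Sel(\varphi)$, then $\Sel(\varphi')=\Sel(\varphi)\cap\ker f$.
\end{lemma}

\begin{proof}
Write $q=q_\nu$ and let $\ell\mid n_i$. Among the places which occur in $\Psi$, only the symbols at $q$ and $\ell$ are affected. Both $(d,d')_q$ and $(d,d')_\ell$ change by $v_q(d)v_\ell(d')+v_\ell(d)v_q(d')$. So for $b,b'\in\cU$, both $\langle b,b'\rangle_q$ and $\langle b,b'\rangle_\ell$ change by
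$$v_q(b_i)x_\ell(b')+x_\ell(b)v_q(b_i').$$
This is $0$ for $b'=\tau_i$, and is $f(b)$ for $b'=\tau_j,\tau_k$. Hence $\Psi'(b)=\Psi(b)+f(b)\mathbf u$, where $\mathbf u$ has entry $1$ at $(\nu,j)$, $(\nu,k)$ and $\ell$, and $0$ elsewhere.

It suffices to show that $\mathbf u$ is not in the image of $\Psi$. Suppose that $\Psi(b)=\mathbf u$, and take $b'\in\Sel(\varphi)$ with $f(b')=1$. By \eqref{eqn:Wq} we have $\langle b,b'\rangle_q=1$ exactly when $b'$ is $\tau_j$ or $\tau_k$ at $q$, that is, when $v_q(b_i')=1$. By \eqref{eqn:Wl} we have $\langle b,b'\rangle_\ell=x_\ell(b')$. At every other place both classes lie in $W_v$. Therefore $\sum_v\langle b,b'\rangle_v=f(b')=1$, contrary to Hilbert reciprocity.
\end{proof}

\subsection{Proof of Proposition \ref{prop:descent}}
Fix values of the bound coordinates which satisfy the system in Lemma \ref{lem:ELS}. Applying Lemma \ref{lem:flip} repeatedly, we find values of the free coordinates such that $f_{\nu,\ell}$ vanishes on $\Sel(\varphi)$ for every free $(\nu,\ell)$.

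We claim that $\dim\Sel(\varphi)\le3$. Choose $\ell_m'\in\cL$ dividing $\gamma_m$, and let $b\in\Sel(\varphi)$ satisfy $x_{\ell'_m}(b)=0$ for $m=1,2,3$. For $\nu\in Q_i$ the coordinates $(\nu,\ell_j')$ and $(\nu,\ell_k')$ are free. So $b_j$ and $b_k$ have even valuation at $q_\nu$, and $b$ is trivial at $q_\nu$ by \eqref{eqn:Wq}. Every $\ell\in\cL$ occurs in some free coordinate, so all the $x_\ell(b)$ vanish too. Thus the entries of $b$ are $S$-units which are squares modulo every $q_\nu$. By (d) we have $b=1$, which proves the claim.

Take a non-zero minor of the matrix $\Psi$ of maximal size at this $\varphi$. It is a polynomial of degree at most $2|Q|+|\cL|$ in the free coordinates, and $\dim\Sel(\varphi)\le3$ wherever it is non-zero. A non-zero polynomial function of degree $d$ on an $\F_2$-vector space is non-zero on a set of density at least $2^{-d}$ (the Reed--Muller bound). The admissible bound coordinates also have density at least $2^{-2|Q|-|\cL|}$, and the result follows. \qed

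\part{Counting}

\section{Counting preliminaries}

Fix a sufficiently large constant $D_0$, such that in particular every prime $q>D_0$ is good. Let $D\ge D_0$ and $0<\delta<1/10$ be parameters, and put $z=\exp(L^4)$.

\subsection{Points on the cubic}
Fix $P_0\in C(\Q)$ and independent points $g_1,\dots,g_r\in C(\Q)$. Let
$$\Pi_0=\{P_0+h_1g_1+\dots+h_rg_r:|h_m|\le R\},\qquad R=(\log T)^{1/2}/L.$$
For $P\in\Pi_0$ we have $H(P)=T^{o(1)}$. So the minors of $Y_P$ are polynomials in $M$ with coefficients of size $T^{o(1)}$. We call a pair $(P,P')$ \emph{degenerate} at $q$ if $2(P-P')$ reduces to zero modulo $q$. The next lemma is a variant of an argument of Romanoff \cite{Rom}.

\begin{lemma}\label{lem:Romanoff}
For each $K>0$ there is a function $\eta(D)$, tending to $0$ as $D\to\infty$, such that
$$\frac1{R^{2r}}\sum_{\substack{P,P'\in\Pi_0\\P\ne P'}}\Bigg(\prod_{\substack{q>D\\(P,P')\textup{ degenerate at }q}}\Big(1+\frac Kq\Big)-1\Bigg)\le\eta(D)+o(1).$$
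\end{lemma}

\begin{proof}
A degenerate prime divides the non-zero vector $P^*\times P'^*$. There are at most $\log T$ such primes, so those exceeding $z$ contribute a factor $1+o(1)$.

For squarefree $e$ composed of good primes, let $n(e)$ be the order of $2g_1$ in $\prod_{q\mid e}C(\F_q)$. Varying only $h_1$, we see that a proportion $O(1/n(e)+1/R)$ of the pairs are degenerate at all $q\mid e$. On expanding the product, our sum is therefore
$$\ll\sum_{e>D}\frac{K^{\omega(e)}}{e\,n(e)}+\frac{(\log z)^K}{R}+o(1).$$
The middle term is $o(1)$, and it remains to show that the series converges. If $n(e)\le x$, then $e$ divides the product of the denominators of $2g_1,4g_1,\dots,2\lfloor x\rfloor g_1$, which has size $\exp(O(x^3))$. Hence $\sum_{n(e)\le x}K^{\omega(e)}/e\ll(\log2x)^K$, and partial summation finishes the proof.
\end{proof}

\subsection{Local densities}
Let $q>D_0$ and let $M$ be uniformly distributed modulo $q$. We consider two events attached to $P$. The \emph{weak condition} is that $q\nmid\Delta_P$. When $q\mid a_i$ and $q\nmid a_ja_k$, the \emph{strong condition} is that in addition $a_k\alpha_j\gamma_i$ and $-a_j\alpha_k\gamma_i$ are squares modulo $q$. For either condition, let $\sigma_q$ be its probability, and let $\sigma_q(P,P')$ be the probability that it holds for both $P$ and $P'$.

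\begin{lemma}\label{lem:densities}
The number $\sigma_q$ is independent of $P$, and we have the following.
$$\begin{array}{l|c|c|c}
&\sigma_q&\sigma_q(P,P')/\sigma_q^2,\textup{ non-degenerate}&\sigma_q(P,P')/\sigma_q^2,\textup{ degenerate}\\\hline
\textup{weak}&1-6/q+O(q^{-2})&1+O(q^{-2})&1+O(q^{-1})\\
\textup{strong}&1/4+O(q^{-1})&1+O(q^{-1/2})&O(1)
\end{array}$$
\end{lemma}

\begin{proof}
The vector $(\alpha,\beta)$ is uniformly distributed in $\F_q^6$, so $\sigma_q$ is independent of $P$. The minors are linear forms and quadratic forms of rank $4$ in $M$, so are absolutely irreducible. The six minors of $Y_P$ are pairwise non-proportional modulo $q$. By Lemma \ref{lem:tangent}(3), so are the twelve minors of a non-degenerate pair. This gives the first row by inclusion--exclusion.

Scaling $\bm_j$ and $\bm_k$ by non-residues shows that the strong condition has exactly a quarter of the probability of the weak one. For a non-degenerate pair, no non-empty product of the four polynomials which must be squares is a constant times a square. The Lang--Weil estimate thus gives $\sigma_q(P,P')=1/16+O(q^{-1/2})$. The last column is clear.
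\end{proof}

\subsection{Character sums}
Divide $(z,\infty)$ into consecutive intervals whose endpoints have ratio $1+L^{-2}$. By an \emph{interval} we now mean one of those which meet $(z,T]$. If $I$ is an interval with upper endpoint $x$, then by the prime number theorem it contains $\pi(I)\asymp x/(L^2\log x)$ primes. The following is Linnik's application of the large sieve.

\begin{lemma}\label{lem:Linnik}
There is a set $\mathcal E$ of $T^{o(1)}$ primes with the following property. Let $\chi$ be a primitive Dirichlet character whose conductor is at most $T^{22}$ and has a prime factor outside $\mathcal E$. Then for every interval $I$ we have
$$\Big|\sum_{q\in I}\chi(q)\Big|\le e^{-L^3}\pi(I).$$
\end{lemma}

\begin{proof}
Fix $I$, with upper endpoint $x$. Let $h$ be minimal with $x^h\ge T^{44}$, so that $h\ll(\log T)/L^4$. We apply the multiplicative large sieve \cite[Thm.~7.13]{IK} to the $h$th power of the sum. This gives
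$$\sum_\chi\Big|\sum_{q\in I}\chi(q)\Big|^{2h}\le2x^h\,h!\,\pi(I)^h,$$
where $\chi$ runs over the primitive characters of conductor at most $T^{22}$. The number of $\chi$ which violate the bound for $I$ is thus at most
$$2\big(hxe^{2L^3}/\pi(I)\big)^h=\exp(O(hL^3))=T^{o(1)}.$$
There are $O(L^2\log T)$ intervals. Let $\mathcal E$ consist of the prime factors of all the conductors which occur.
\end{proof}

\subsection{Large prime factors of the minors}

\begin{lemma}\label{lem:minors}
For all but $o(T^9)$ matrices with $|M|\le T$, the $6|\Pi_0|$ minors of the curves $Y_P$, $P\in\Pi_0$, satisfy the following.
\begin{enumerate}
\item Each is non-zero and has a prime factor greater than $D$.
\item If $\ell>T^\delta$ divides one of them, then it does so exactly once, and $\ell\notin\mathcal E$.
\item No prime $\ell>T^\delta$ divides two of them.
\end{enumerate}
\end{lemma}

\begin{proof}
As $|\Pi_0|=T^{o(1)}$, it suffices to save a power of $T$ for each minor or pair of minors. A minor of degree $d$ has size at most $T^{d+o(1)}$, and vanishes $O(T^8)$ times. We claim that it takes each non-zero value at most $T^{9-d+o(1)}$ times. This is clear for $d=1$. For $d=2$, suppose that $P^*_3\ne0$. Then
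$$P_3^*\det(P^*,\bm,\bm')=u_1u_2'-u_2u_1',\qquad u_h=P_3^*m_h-P_h^*m_3,\quad u'_h=P_3^*m'_h-P_h^*m'_3,$$
and the claim follows from the divisor bound. At most $T^{d-\delta+o(1)}$ non-zero values violate (1) or (2), which proves these parts.

For (3), let $f,g$ be polynomials of degree at most $2$, of degree at most one in each variable, and with coefficients of size $T^{o(1)}$. Suppose that $f$ is irreducible and does not divide $g$. We show that $f(M)$ and $g(M)$ have a common prime factor $\ell>T^\delta$ for only $O(T^{9-\delta})$ matrices.

Write $f=f_1x+f_0$ and $g=g_1x+g_0$, where $x$ is a variable with $f_1\ne0$. The polynomial $f_1g-g_1f$ is non-zero and independent of $x$. Discarding $O(T^8)$ matrices, we may assume that its value is non-zero. It is divisible by $\ell$, so the other eight variables leave $O_\delta(1)$ choices for $\ell$. If $\ell\nmid f_1$, there are then $O(T^{1-\delta})$ choices for $x$. If $f$ is linear then $|f_1|<\ell$, so we are done. If $f$ is quadratic and $\ell\mid f_1$, then also $\ell\mid f_0$, and we apply the linear case to $(f_1,f_0)$.
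\end{proof}

\subsection{An equation in six primes}

\begin{lemma}\label{lem:Vinogradov}
Fix reduced residue classes for $\ell_1,\ell_2,\ell_3,\ell'_1,\ell'_2,\ell'_3$ modulo some integer $W$. Suppose that for every $q$ the equation
\begin{equation}\label{eqn:ternary}
5\ell_1\ell_1'=3\ell_2\ell_2'+2\ell_3\ell_3'
\end{equation}
has a solution in $\Z_q^\times$ lying in these classes. Then for large $B$ it has $\gg_WB^6/(\log B)^6$ solutions in distinct primes $\ell_i\in[B,2B]$, $\ell_i'\in[B^2,2B^2]$ lying in these classes.
\end{lemma}

\begin{proof}
We follow the proof of Vinogradov's three primes theorem. Let $S_i(t)=\sum e^{2\pi\sqrt{-1}\,t\ell_i\ell_i'}$, summed over the given ranges and classes. The number of solutions is $\int_0^1S_1(5t)S_2(-3t)S_3(-2t)\,dt$. Take major arcs of radius $(\log B)^{100}/B^3$ about the rationals with denominator at most $(\log B)^{100}$.

Each $S_i$ is a bilinear sum, so on the minor arcs $S_1(5t)\ll B^3(\log B)^{-40}$ by \cite[Ch.~13]{IK}. Since $\int_0^1|S_i|^2\ll B^3$, the minor arcs are negligible. On the major arcs, the Siegel--Walfisz theorem gives the product of the singular integral and the singular series. The former has order $B^6/(\log B)^6$, because the equation has a smooth real solution in the interior of the box. The latter converges absolutely, as its factor at $q\nmid30W$ is $1-(q-1)^{-2}$. Each remaining factor is positive, since a solution in units is a smooth $\Q_q$-point. Finally, if two of the $\ell_i$ coincide then so do all three, and likewise for the $\ell_i'$. This accounts for $O(B^5)$ solutions.
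\end{proof}

\section{Solubility at small primes}

\subsection{The congruence class}

\begin{lemma}\label{lem:class}
There are a subset $\Pi\subset\Pi_0$ with $|\Pi|\gg R^r$ and a box $\mathfrak B$, both independent of $D$, with the following property. There exist $M_0$ and a multiple $N$ of $8$, whose prime factors are exactly the primes $q\le D$, such that $Y_P$ has points over $\R$ and over $\Q_q$ for all $q\le D$, whenever $P\in\Pi$ and $(\ba,M)$ satisfies \eqref{eqn:family}.
\end{lemma}

\begin{proof}
\emph{The real place and $q\le D_0$.} Take $P=P_0$ and $\ba=(1,1,1)$, and choose $M$ with $\alpha=(1,1,-2)$ and $\beta=\kappa_P^2(0,1,3)$. Then $Y_P$ is smooth and contains the point $(2\kappa_P:1:1:1)$. Up to isomorphism, $Y_P$ does not depend on the normalisation of the forms in \S\ref{sec:tangent}, and near $P_0$ these forms can be chosen to vary continuously with $P\in C(\Q_v)$. So solubility over $\Q_v$ persists when $P,\ba,M$ are perturbed slightly. Over $\R$ it is also unaffected by scaling $M$ and the $a_i$ by positive numbers.

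This gives $\mathfrak B$, congruence conditions at the primes $q\le D_0$, and a neighbourhood of $P_0$ in the compact group $C(\R)\times\prod_{q\le D_0}C(\Q_q)$. Let $\Pi$ be the set of points of $\Pi_0$ in this neighbourhood. The pigeonhole principle shows that $|\Pi|\gg R^r$.

\emph{The primes $D_0<q\le D$.} By Lemma \ref{lem:local}(1), it suffices to choose $M\bmod q$ so that $q\nmid\Delta_P$ for every $P$. There are $n=q+O(\sqrt q)$ tangents to $C$ at $\F_q$-points, and at most $6$ pass through any point. They therefore cover at most $n(q+1)-n(n-1)/6$ points of $\PP^2(\F_q)$. So the set $V$ of uncovered points has size $\gg q^2$. Dually, there are $\gg q^2$ lines which miss $C(\F_q)$.

The variance of the number of points of $V$ on a random line is $O(q)$, so only $O(q)$ lines contain fewer than three points of $V$. As $D_0$ is large, some line misses $C(\F_q)$ and contains three distinct points $\bm_1,\bm_2,\bm_3$ of $V$. For this choice $t_P(\bm_i)\ne0$ and $\det(P^*,\bm_j,\bm_k)\ne0$ in $\F_q$, for every $P$.
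\end{proof}

From now on $\Pi,\mathfrak B,N,M_0$ are as in the lemma, and $U=\exp((\log T)^\theta)$.

\subsection{Typical twists}
Let $s_i$ be the largest divisor of $a_i$ composed of primes at most $z$, and put $s=s_1s_2s_3$. Let $(q_\nu)_{\nu\in Q_i}$ be the remaining prime factors of $a_i$, with multiplicity, and let $I_\nu$ be the interval containing $q_\nu$. The \emph{cell} of $\ba$ is obtained by fixing the $s_i$ and letting each $q_\nu$ run over the primes of $I_\nu$. We let $S$ consist of $\infty$ and the primes dividing $Ns$.

\begin{definition}\label{def:typical}
We call $\ba$ \emph{typical} if the following hold.
\begin{enumerate}
\item $s\le\exp(L^5)$ and $\omega(s)\le20\log L$.
\item Each $Q_i$ is non-empty, and $|Q|\le3\theta L+L^{2/3}$.
\item The intervals $I_\nu$ are distinct, and the cell of $\ba$ lies in $[1,U]^3$.
\item Every $S$-unit which is not a square is a non-residue modulo some $q_\nu$.
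\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:typical}
All but $o(U^3)$ of the $\ba\in[1,U]^3$ are typical.
\end{lemma}

\begin{proof}
The mean of $\log s$ is $O(L^4)$. Together with the Tur\'an--Kubilius inequality, this gives (1) and (2). Two of the $q_\nu$ share an interval with probability $\ll\sum_I(\sum_{q\in I}1/q)^2=o(1)$. Given (2), the cell lies in $[1,U]^3$ if $\max a_i\le(1-5/L)U$. This gives (3).

For (4), fix $s_1,s_2,s_3$ satisfying (1). There are $L^{O(1)}$ non-trivial quadratic characters $\chi$ to consider, each of conductor at most $4Ns$. We have
$$\sum_{q\le U}\frac{\chi(q)}q=\log L(1+1/\log U,\chi)+O(1)\le\log\log(4Ns)+O(1),$$
where $L(\cdot,\chi)$ is the Dirichlet $L$-function. So the sum of $1/q$ over the primes $z<q\le U^{1/2}$ with $\chi(q)=-1$ is at least $\theta L/2-O(\log L)$. By the upper bound sieve, given $s_1$, the probability that $a_1$ has no such prime factor is at most $L^{O(1)}e^{-\theta L/2}$. Summing over $\chi$ completes the proof.
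\end{proof}

\subsection{Lower bound}
Let $(\ba,M)$ satisfy \eqref{eqn:family}. Then $s$ is coprime to $N$. If $s$ is squarefree, we call $P\in\Pi$ \emph{admissible} when it satisfies the weak condition at every prime $D<q\le T^\delta$ and the strong condition at every $q\mid s$. By Lemmas \ref{lem:local} and \ref{lem:class}, in this case $Y_P(\Q_v)\ne\emptyset$ for all $v\in S$.

\begin{proposition}\label{prop:admissible}
Let $\varepsilon>0$. If $D$ is sufficiently large and $\delta$ is sufficiently small, then for a proportion at least $1-\varepsilon/2-o(1)$ of the pairs \eqref{eqn:family}, the triple $\ba$ is typical, $s$ is squarefree, and there are at least $(\log T)^{r/2-6-o(1)}$ admissible points.
\end{proposition}

\begin{proof}
In this proof, implied constants are independent of $D$ and $\delta$. The first two requirements fail with probability $O(1/D)+o(1)$. Fix $\ba$ which satisfies them, and let $Z(M)$ be the number of admissible points. We use the strong densities for $q\mid s$ and the weak densities otherwise, and put
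$$\sigma=\prod_{D<q\le T^\delta}\sigma_q,\qquad F(P,P')=\prod_{D<q\le T^\delta}\max\left\{1,\frac{\sigma_q(P,P')}{\sigma_q^2}\right\}.$$
By Lemma \ref{lem:densities} and Definition \ref{def:typical}(1), we have $\sigma=(\log T)^{-6+o(1)}$.

Split the matrices into classes modulo $Ns=T^{o(1)}$. Each class is equidistributed modulo any $d\le T^{1/2}$ coprime to $Ns$, with relative error $T^{-1/2+o(1)}$. We apply the fundamental lemma of the sieve \cite[Lem.~6.3]{IK}, in bounded dimension and with level $T^{1/2}$. It shows that $P$ is admissible with probability $(1+O(\delta))\sigma$, and that distinct $P,P'$ are both admissible with probability at most $(1+O(\delta))\sigma^2F(P,P')$. As $r\geq 13$ we have $\sigma|\Pi|\to\infty$. By Chebyshev's inequality, the probability that $Z<\sigma|\Pi|/2$ is therefore
\begin{equation}\label{eqn:Cheb}
\ll\delta+\frac1{|\Pi|^2}\sum_{P\ne P'}(F(P,P')-1)+o(1).
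\end{equation}

It remains to average over $\ba$. Let $d_q=1$ if $(P,P')$ is degenerate at $q$, and $d_q=0$ otherwise. By Lemma \ref{lem:densities}, for some constant $K$ we have
$$F(P,P')\le\prod_{q>D}\Big(1+\frac K{q^2}+\frac{Kd_q}q\Big)\prod_{q\mid s}\Big(1+\frac K{q^{1/2}}+Kd_q\Big).$$
Expand the second product as a sum over $e\mid s$. Here $e\le\exp(L^5)$, and such an $e$ divides $A$ with probability at most $(1+o(1))3^{\omega(e)}/e$. So, for a larger constant $K'$, the contribution of $F(P,P')-1$ to the average over $\ba$ is at most
$$(1+O(D^{-1/2}))\prod_{q>D}\Big(1+\frac{K'd_q}q\Big)-1.$$
By Lemma \ref{lem:Romanoff} and the bound $|\Pi|\gg R^r$, the average of \eqref{eqn:Cheb} is $O(\delta+D^{-1/2}+\eta(D))+o(1)$. This proves the result.
\end{proof}

\section{Equidistribution of Legendre symbols}\label{sec:symbols}

Consider a cell which satisfies (1)--(3) of Definition \ref{def:typical}, with $s$ coprime to $N$. The \emph{type} of an element consists of the residues $q_\nu\bmod N$, the symbols $\leg{q_\nu}q$ for $q\mid s$, and the symbols $\leg{q_\nu}{q_{\nu'}}$ for $\nu\ne\nu'$. It lies in a finite abelian group of order $\exp(O(L^2))$. A \emph{class} is the set of elements of a cell with a given type.

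We call a class \emph{large} if it makes up a proportion at least $\exp(-L^{5/2})$ of its cell. The other classes together make up a proportion $o(1)$ of the cell. Observe that the congruences $a_i\equiv1\bmod N$, typicality, and the set of admissible points for a given $M$ depend only on the class of $\ba$.

Let $M$ satisfy the conclusions of Lemma \ref{lem:minors}. For $P\in\Pi$ let $\cL_P$ be the set of primes $\ell>T^\delta$ which divide $\Delta_P$. These sets are disjoint, and $|\cL_P|\le10/\delta$.

\begin{proposition}\label{prop:symbols}
Let $\cC$ be a large class, let $P,P'\in\Pi$, and put $\cL=\cL_P\cup\cL_{P'}$. The distribution on $\cC$ of the symbols $\leg{q_\nu}\ell$, for $(\nu,\ell)\in Q\times\cL$, differs from the uniform distribution on $\{\pm1\}^{Q\times\cL}$ by $O(e^{-L^2})$ in total variation.
\end{proposition}

\begin{proof}
An interval which contains an element of $\cL$ contains $T^{\delta-o(1)}$ primes or more. So the tuples with some $q_\nu\in\cL$ make up a proportion $O(T^{-\delta/2})$ of the cell, which is negligible.

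We detect the type and the symbols by characters. Consider a character of the type, multiplied by a non-empty product of the symbols which includes $\leg{q_\nu}\ell$, say. Fix all the primes other than $q_\nu$. What remains is a constant times a Dirichlet character in $q_\nu$, of modulus at most $NT^3|\Delta_P\Delta_{P'}|\le T^{22}$. Its conductor is divisible by $\ell$, and $\ell\notin\mathcal E$. By Lemma \ref{lem:Linnik}, its mean over the cell is $O(e^{-L^3})$.

Hence, if $\cC$ has density $\rho$ in the cell, each vector of symbols occurs in $\cC$ with probability $2^{-|Q||\cL|}+O(e^{-L^3}/\rho)$. There are $e^{O(L)}$ vectors, and the result follows.
\end{proof}

\part{Proof of the main theorems}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:Pic}}\label{sec:Pic}
Suppose that $\det M\ne0$, and that $C$ meets the sides of the triangle with vertices $\bm_i$ transversally and avoids its vertices. Then the branch sextic is smooth, so $X_M$ is a K3 surface. These conditions define a dense open subset $\Omega\subset\mathbb A^9_\Q$, and $\pi_1(\Omega)$ acts on $\HH^2(X_{M,\bar\Q},\Q_2(1))$.

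The loop $\bm_i\mapsto e^{2\pi\sqrt{-1}\,t}\bm_i$, $0\le t\le1$, acts as the automorphism $x_i\mapsto-x_i$. The product of these three automorphisms is $w\mapsto-w$, so the quotient of $X_M$ by the group which they generate is $\PP^2$. The invariants of $\pi_1(\Omega)$ thus have dimension one. By Serre's form of Hilbert's irreducibility theorem \cite[\S10.6]{Ser1}, for $M$ outside a thin set the absolute Galois group of $\Q$ has the same image as $\pi_1(\Omega)$. For such $M$ we have $\Pic X_M\cong\Z$.

A thin set is a finite union of sets, each of whose reductions modulo infinitely many primes has density bounded away from $1$ \cite[\S3.6]{Ser2}. The Chinese remainder theorem now gives the result. \qed

\medskip
The same argument shows that $X_{\ba,M}$ is a K3 surface with $\Pic X_{\ba,M}\cong\Z$ for a proportion $1-o(1)$ of the pairs \eqref{eqn:family}. Indeed $M\mapsto M\diag(\ba)$ is a bijection modulo $q$ unless $q\mid A$, which happens with probability $O(1/q)$.

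\subsection{Proof of Theorem \ref{thm:main}}
Choose $D$ and $\delta$ as in Proposition \ref{prop:admissible}. After discarding a proportion $\varepsilon/2+o(1)$ of the pairs, we may assume the following. The matrix $M$ lies in $\Omega$ and satisfies the conclusions of Lemma \ref{lem:minors}. The triple $\ba$ is typical, lies in a large class $\cC$, and has $s$ squarefree. There are at least $(\log T)^{r/2-6-o(1)}$ admissible points. These conditions depend only on $M$ and $\cC$. We fix both, and let $\ba$ be uniformly distributed in $\cC$.

Let $P$ be admissible. The primes outside $S$ which divide $\Delta_P$ are exactly those of $\cL_P$. By Lemma \ref{lem:minors}, each divides $\Delta_P$ once, and each minor is divisible by one of them. We apply Proposition \ref{prop:descent} to the tuples in $\cC$ which avoid $\cL_P$. Property (a) holds by the definition of a class, (b) by Proposition \ref{prop:symbols}, (c) by admissibility, and (d) by typicality. We obtain a set $\Phi_P\subset\F_2^{Q\times\cL_P}$ of density
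$$\pi_P\ge2^{-4|Q|-2|\cL_P|}\ge(\log T)^{-12\theta\log2-o(1)}.$$
If the symbols of $\ba$ lie in $\Phi_P$, then $Y_P(\Q)$ is infinite by Lemma \ref{lem:points}.

By Proposition \ref{prop:symbols} this event has probability $\pi_P+O(e^{-L^2})$. Since the $\cL_P$ are disjoint, the events for $P\ne P'$ both occur with probability $\pi_P\pi_{P'}+O(e^{-L^2})$. As $|\Pi|$ is bounded by a power of $\log T$, the number of events which occur has mean $m+o(1)$ and variance $O(m)$, where
$$m=\sum_{P\text{ admissible}}\pi_P\ge(\log T)^{r/2-6-12\theta\log2-o(1)}.$$
So with probability $1-o(1)$, at least $m/2\ge(\log T)^c$ of the $Y_P$ have infinitely many rational points. Their images in $X_{\ba,M}$ are distinct curves of genus one by \S\ref{sec:tangent}. The claim about the Picard group was proved in \S\ref{sec:Pic}. \qed

\subsection{Proof of Theorem \ref{thm:positive}}
Here we make the minors essentially prime. A fixed finite set of twists then suffices, and these can be absorbed into $M$.

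\medskip\noindent\emph{A finite set of twists.}
Let $S=\{\infty,2,3,5\}$. Let each $Q_i$ contain two indices for every reduced residue class modulo $120$, and order $Q$. For each $\nu\in Q$ and $\mathbf f\in\F_2^6$, choose a prime $q_{\nu,\mathbf f}>7$ in the class attached to $\nu$. By Dirichlet's theorem we can take these primes distinct, with $q_{\nu,\mathbf f}$ a square modulo $q_{\nu',\mathbf f'}$ whenever $\nu'<\nu$. Let $\cC$ be the finite set of tuples $(q_{\nu,\mathbf f_\nu})_{\nu\in Q}$.

Consider a solution of \eqref{eqn:ternary} in distinct primes, with $\ell_i\in[B,2B]$ and $\ell_i'\in[B^2,2B^2]$. The vector $\alpha=(\ell_1,\ell_2,-2\ell_3)$ is primitive and orthogonal to $\gamma=(5\ell_1',-3\ell_2',\ell_3')$. Hence $\gamma=\alpha\times\beta$ for some $\beta\in\Z^3$, and reducing modulo $\alpha$ we may take $|\beta|\ll B$. We impose two conditions on the six primes.
\begin{enumerate}
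\item They are congruent to $1$ modulo a fixed large power of $30$.
\item For each $(\nu,\mathbf f)$, the six symbols $\leg{q_{\nu,\mathbf f}}\ell$ are given by $\mathbf f$.
\end{enumerate}
Given (1), condition (2) prescribes the quadratic characters of the six primes modulo each $q_{\nu,\mathbf f}$. These are compatible with \eqref{eqn:ternary}, because a smooth diagonal conic over $\F_q$ with $q\ge7$ has a point with non-zero coordinates. At $2,3,5$ we have the solution $(1,\dots,1)$. So Lemma \ref{lem:Vinogradov} provides $\gg B^6/(\log B)^6$ solutions which satisfy (1) and (2). We call the resulting pairs $(\alpha,\beta)$ \emph{special}.

If the six primes and the $a_i$ are replaced by $1$, then \eqref{eqn:conic} shows that $Y$ becomes a smooth curve through $(2:1:1:1)$. For tuples in $\cC$, the $a_i$ are squares in $\Q_v$ for all $v\in S$. So (1) ensures that $Y$ has points over $\Q_2,\Q_3,\Q_5$. It has real points too, since \eqref{eqn:conic} with $i=1$ reads $\ell_1x_0^2=a_2\ell_3'x_2^2+3a_3\ell_2'x_3^2$. This is property (c) of Proposition \ref{prop:descent}. Property (b) holds by (2), and (a) and (d) hold by construction. By Lemma \ref{lem:points}, for every special pair there is a tuple in $\cC$ for which $Y(\Q)$ is infinite.

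\medskip\noindent\emph{The first moment.}
Call $P\in\Pi_0$ \emph{special for $M$} if $(t_P(\bm_i))_i=\alpha$ and $(\mu_P(\bm_i))_i=\kappa_P\beta$ for a special pair $(\alpha,\beta)$ with $B=c_0TH(P)^2$. Here $c_0>0$ is a small constant. In this case $Y_{P,\ba,M}$ is isomorphic to the curve attached to $(\alpha,\beta,\ba)$.

Given a special pair, the possible $\bm_i$ form a coset of $\Z P^*$. By Lemma \ref{lem:tangent}, the real line containing this coset passes within $O(B/H(P)^2)=O(c_0T)$ of the origin. So there are $\gg T/H(P)^4$ choices for each column with $|\bm_i|\le T$. Thus the number of $M$ with $|M|\le T$ for which $P$ is special is
$$\gg\frac{B^6}{(\log B)^6}\cdot\frac{T^3}{H(P)^{12}}\gg\frac{T^9}{(\log T)^6}.$$

\medskip\noindent\emph{The second moment.}
If $P$ is special for $M$, then $\Delta_P$ has no prime factor in $(D_0,T^{1/10}]$. By Lemma \ref{lem:densities} and the upper bound sieve, distinct points $P,P'$ are both special for
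$$\ll\frac{T^9}{(\log T)^{12}}\prod_{\substack{q>D_0\\(P,P')\text{ degenerate at }q}}\Big(1+\frac Kq\Big)$$
matrices, for some constant $K$. By Lemma \ref{lem:Romanoff} the product has bounded mean. Since $r\ge13$, we have $|\Pi_0|/(\log T)^6\to\infty$. The Cauchy--Schwarz inequality now shows that $\gg T^9$ matrices with $|M|\le T$ have a special point.

For each of these there is an $\ba$, from a fixed finite set, such that $X_{M\diag(\ba)}(\Q)$ is infinite. The matrices $M\diag(\ba)$ have height $O(T)$, and each arises from boundedly many $M$. Rescaling $T$ and applying Theorem \ref{thm:Pic} completes the proof. \qed

\end{document}
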